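\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\title[Coherent subsets of the prime spectrum]{Coherent subsets of the
prime spectrum:\\ geometry and cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\height}{ht}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\def\O{{\mathcal O}}
\def\bbC{{\mathbb C}}
\def\bbN{{\mathbb N}}
\def\bbP{{\mathbb P}}
\def\bbQ{{\mathbb Q}}
\def\bbZ{{\mathbb Z}}
\def\fra{{\mathfrak a}}
\def\frb{{\mathfrak b}}
\def\frc{{\mathfrak c}}
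\def\frh{{\mathfrak h}}
\def\frm{{\mathfrak m}}
\def\frp{{\mathfrak p}}
\def\frq{{\mathfrak q}}
\def\frr{{\mathfrak r}}
\def\frP{{\mathfrak P}}
\def\frQ{{\mathfrak Q}}

\begin{document}

\begin{abstract}
Over a commutative noetherian ring, Krause classified the thick
subcategories of modules that are closed under direct sums by the coherent
subsets of the spectrum, and he asked for a geometric description of these
subsets. We reduce coherence to the existence of partitions of unity in
residue fields. This yields geometric descriptions for convex subsets, for
all subsets in dimension two, and for large classes of subsets over regular
rings. In general, coherence depends on cardinality: an explicit subset of
$\Spec\bbC[X_1,\dots,X_{18}]$ is coherent if and only if the continuum
hypothesis fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative noetherian ring, and write $k(\frp)$ for the residue
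field at a prime $\frp$. The support $\Supp X$ of a module or complex $X$ is
the set of primes $\frp$ with $X\lotimes_Ak(\frp)\neq0$. A subset
$\Phi\subseteq\Spec A$ is \emph{coherent} if, for each map between injective
modules with associated primes in $\Phi$, the cokernel has its associated
primes in $\Phi$ as well. Krause \cite[Theorems~1.1 and 3.1]{K} showed that
this happens precisely when the modules with support in $\Phi$ form a
\emph{thick} subcategory, meaning one closed under kernels, cokernels and
extensions. It also happens precisely when the conditions
$\Supp X\subseteq\Phi$ and $\Supp H^*X\subseteq\Phi$ are equivalent for all
complexes $X$. Moreover, every thick subcategory closed under direct sums
comes from a unique coherent subset.

These characterizations are homological, and Krause asked for a geometric one.
We give such a description in several cases and show what obstructs it in
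general. The starting point is a criterion that holds without restriction.
Call a pair of primes $\frq\subseteq\frp$ with $\frq\in\Phi$ and
$\frp\notin\Phi$ an \emph{exit} of $\Phi$.

\begin{thm}\label{th:main}
The following are equivalent for $\Phi\subseteq\Spec A$.
\begin{enumerate}
\item $\Phi$ is coherent.
\item If $\frq\in\Phi$ and $M\subseteq k(\frq)$ is a submodule with
$\Ass k(\frq)/M\subseteq\Phi$, then $\Supp M\subseteq\Phi$.
\item If $(\frq,\frp)$ is an exit and $M\subseteq k(\frq)$ is an
$A_\frp$-submodule with $1\in M$ and $\Ass k(\frq)/M\subseteq\Phi$, then
$1\in\frp M$.
\end{enumerate}
\end{thm}

By \cite{K}, specialization closed subsets are coherent, and all subsets are
coherent exactly when $\dim A\le1$. The closest later result is due to
Angeleri H\"ugel, Marks, \v{S}\v{t}ov\'{\i}\v{c}ek, Takahashi and Vit\'oria
\cite{AMSTV}: a generalization closed subset is coherent if and only if it is
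the image of the spectrum of a flat ring epimorphism. Matsui and Takahashi
\cite{MT}, following \cite{MNTTY}, extended Krause's bijection to $n$-wide
subcategories and $n$-coherent subsets; the latter are again defined through
injective modules. For finitely presented modules over coherent rings, see
\cite{Z}.

Our geometric descriptions do not require $\Phi$ to be closed under
specialization or generalization. We call $\Phi$ \emph{convex} if it contains
each prime lying between two of its members. For an exit $(\frq,\frp)$, put
$R=(A/\frq)_\frp$ and let $\widehat R$ be its completion. The
\emph{codimension} of the exit is the least $c$ such that every irreducible
component of $\Spec\widehat R$ contains an irreducible closed subset, of
codimension at most $c$ in that component, no point of which lies over $\Phi$.
Thus $1\le c\le\dim R$.

\begin{thm}\label{th:geom}
Let $\Phi\subseteq\Spec A$.
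\begin{enumerate}
\item If $\Phi$ is convex, then it is coherent if and only if, for all
$\frq\in\Phi$, the ringed subspace $\Phi\cap V(\frq)$ of $\Spec A/\frq$ is an
affine scheme. In particular, a locally closed subset is coherent if and only
if it is affine.
\item Suppose that $\dim A\le2$, or that $A$ is regular of dimension three
with countable spectrum. Then $\Phi$ is coherent if and only if all its exits
have codimension one.
\item Suppose that $A$ is a regular domain and that $\Phi$ contains a
countable intersection of nonempty open sets. Then $\Phi$ is coherent if and
only if, for each $\frp\notin\Phi$, some nonunit of $\widehat{A_\frp}$ belongs
to no prime lying over $\Phi$.
\end{enumerate}
\end{thm}

Part (3) covers the dense constructible subsets for any regular domain. It
also covers, for $\bbZ[x_1,\dots,x_n]$, all thick subcategories that are
closed under direct sums and contain a nontorsion module.

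One would like a description of this kind for all rings and all subsets. The
next theorem shows that any such description has to distinguish between
infinite cardinals. For a polynomial ring, let $\Omega$ be the set of primes
that contain no nonzero homogeneous element.

\begin{thm}\label{th:card}
For each $d\ge1$ there are explicit homogeneous ideals $\frc$ and $\frh$ of
$\bbZ[X_1,\dots,X_n]$, where $n=(d+1)^2(d+2)/2$, such that for every field $k$
the subset
\[
\Omega\cup\bigl(V(\frc)\setminus V(\frh)\bigr)\subseteq\Spec k[X_1,\dots,X_n]
\]
is coherent if and only if $|k|\ge\aleph_d$. For $d=2$ and $k=\bbC$, it is
therefore coherent if and only if the continuum hypothesis fails.
\end{thm}

So the axioms of ZFC, if consistent, do not decide whether the modules
supported on this subset form a thick subcategory. Osofsky \cite{O} found a
similar dependence for the projective dimension of rational function fields.
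Cardinality matters already in dimension three (Example~\ref{ex:cusp}), where
it shows that the countability assumptions in Theorem~\ref{th:geom} cannot be
dropped. For arbitrary rings with countable spectrum we prove that all exits
of a coherent subset have codimension one (Theorem~\ref{th:codim}). We do not
obtain a full geometric description for that class of rings.

\section{Coherence via residue fields}

We write $\Supp^{-1}\Phi$ for the class of modules with support in $\Phi$, and
$E(M)$ for the injective envelope of $M$. The class $\Supp^{-1}\Phi$ is
defined by the vanishing of Tor modules. Hence it is closed under direct
limits, and if it contains two terms of a short exact sequence, then it
contains the third. One has $\Ass M\subseteq\Supp M$, with equality when $M$
is injective \cite[Lemma~3.3]{K}.

A \emph{filtration} of a module is a continuous well ordered chain of
submodules from zero to the whole module. The module is then \emph{filtered
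by} the successive factors. An injective module $I$ is filtered by the fields
$k(\frq)$ with $\frq\in\Ass I$; for $E(A/\frq)$, one refines the chain of
submodules killed by the powers of $\frq$.

A module $M$ satisfying the assumptions of Theorem~\ref{th:main}(3) is called
a \emph{test module} for the exit $(\frq,\frp)$. The exit is \emph{good} if
$1\in\frp M$ for all its test modules.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) $\Rightarrow$ (3): A test module $M$ is the kernel of the map
$k(\frq)\to E(k(\frq)/M)$, whose source and target lie in the thick
subcategory $\Supp^{-1}\Phi$. Hence $\frp\notin\Supp M$, and so
$M/\frp M=M\otimes_Ak(\frp)=0$.

(3) $\Rightarrow$ (2): Let $\frp\notin\Phi$. If $\frq\not\subseteq\frp$, then
$M_\frp=0$, so assume that $(\frq,\frp)$ is an exit. We have
$M_\frp\subseteq k(\frq)$ and $\Ass k(\frq)/M_\frp\subseteq\Phi$. Choose a
resolution $F$ of $k(\frp)$ by finitely generated free $A_\frp$-modules, and
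view $F\otimes M_\frp$ as a subcomplex of the complex of vector spaces
$F\otimes k(\frq)$. For a cycle $z\in F_i\otimes M_\frp$, set
\[
M'=\{g\in k(\frq)\mid gz\in F_i\otimes M_\frp\}.
\]
Then $1\in M'$, and $k(\frq)/M'$ embeds into a finite direct sum of copies of
$k(\frq)/M_\frp$. So $M'$ is a test module, and $1=\sum x_jg_j$ with
$x_j\in\frp$ and $g_j\in M'$. Each $g_jz$ is a cycle of $F\otimes M_\frp$.
Since $\frp$ kills the homology $\Tor^A_*(k(\frp),M)$ of this complex,
$z=\sum x_j(g_jz)$ is a boundary. Thus $\frp\notin\Supp M$.

(2) $\Rightarrow$ (1): Consider first a map $k(\frq)\to N$ with $\frq\in\Phi$
and $N\in\Supp^{-1}\Phi$. Its kernel $M$ satisfies
$\Ass k(\frq)/M\subseteq\Ass N\subseteq\Phi$. By (2), $M$ lies in
$\Supp^{-1}\Phi$, and hence so do the image and the cokernel.

Now let $\phi\colon I\to J$ be a map of injective modules with associated
primes in $\Phi$. Choose a filtration $(I_\alpha)$ of $I$ with factors
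$k(\frq)$, $\frq\in\Phi$, and put $C_\alpha=J/\phi(I_\alpha)$. Then
$C_{\alpha+1}$ is the cokernel of a map $k(\frq)\to C_\alpha$, and at a limit
ordinal $C_\alpha$ is the direct limit of the earlier terms. By induction all
$C_\alpha$ lie in $\Supp^{-1}\Phi$. In particular, the cokernel of $\phi$ has
its associated primes in $\Phi$.
\end{proof}

The criterion behaves well under change of rings.

\begin{cor}\label{co:base}
Let $\Phi\subseteq\Spec A$.
\begin{enumerate}
\item If $\Phi$ is coherent and $A\to B$ is a homomorphism of commutative
noetherian rings, then the preimage $\Psi$ of $\Phi$ in $\Spec B$ is coherent.
\item $\Phi$ is coherent if and only if $\Phi\cap V(\frq)$ is a coherent
subset of $\Spec A/\frq$ for all $\frq\in\Phi$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) An exit $(\frQ,\frP)$ of $\Psi$ contracts to an exit $(\frq,\frp)$ of
$\Phi$. Let $M\subseteq k(\frQ)$ be a test module. As $B$ is noetherian, the
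associated primes of $k(\frQ)/M$ over $A$ are contractions of those over $B$.
Hence $M\cap k(\frq)$ is a test module for $(\frq,\frp)$, and
$1\in\frp(M\cap k(\frq))\subseteq\frP M$.

(2) Necessity follows from (1). For sufficiency, note that the exits
$(\frq,\frp)$ over $A$ and $(0,\frp/\frq)$ over $A/\frq$ have the same test
modules.
\end{proof}

\begin{lem}\label{le:affine}
Let $(\frq,\frp)$ be an exit and $R=(A/\frq)_\frp$. Suppose that some affine
open subset of $\Spec R$ contains all primes lying over $\Phi$, but not the
closed point. Then the exit is good.
\end{lem}
\begin{proof}
The coordinate ring $B\subseteq k(\frq)$ of this open set satisfies
$\frp B=B$. So it suffices to show that each test module $M$ contains $B$. If
$g\in B\setminus M$, then $(M:_Rg)$ is contained in some
$\frr\in\Ass_Rk(\frq)/M$. This prime lies over $\Phi$, so $g\in R_\frr$. Hence
$sg\in R\subseteq M$ for some $s\notin\frr$, a contradiction.
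\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}(1)]
For $\frq\in\Phi$, the subset $\Phi\cap V(\frq)$ of $\Spec A/\frq$ is
generalization closed. By \cite[Theorem~1.2]{AMSTV}, it is coherent if and
only if it is the image of $\Spec B$ for a flat ring epimorphism
$A/\frq\to B$. Flat epimorphisms are exactly the ring homomorphisms that
identify $\Spec B$ with a ringed subspace; see \cite[Chap.~IV]{L}. Now apply
Corollary~\ref{co:base}(2).

If $\Phi$ is locally closed, give it the reduced scheme structure. The ringed
spaces $\Phi\cap V(\frq)$ are then its integral closed subschemes. A reduced
noetherian scheme is affine if and only if its irreducible components are
\cite[Exercise~III.3.2]{Ha}.
\end{proof}

\section{Coherence via completions}

The purpose of this section is to bound the codimension of an exit and to
finish the proof of Theorem~\ref{th:geom}. Let $m\ge0$ be an integer.

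\begin{thm}\label{th:codim}
Let $(\frq,\frp)$ be an exit of a coherent subset $\Phi$. Suppose that $\Phi$
contains an intersection of at most $\aleph_m$ nonempty open subsets of
$V(\frq)$. Then the exit has codimension at most $m+1$. The assumption holds
for every exit when $|\Spec A|\le\aleph_m$.
\end{thm}

We prepare the proof with three lemmas, which are needed again in the graded
setting of Section~\ref{se:card}. For a specialization closed set $W$, let
$\Gamma_W$ be the $W$-torsion functor and $H^i_W$ its derived functors. If $N$
is a $\bbZ$-graded module, then its associated primes are homogeneous, and
therefore $\Gamma_WN$ is a graded submodule.

The finiteness step in the first lemma is a case of Grothendieck's finiteness
theorem. Related filtrations are studied in \cite{HL}.

\begin{lem}\label{le:filt}
Let $A$ be an excellent normal domain with a $\bbZ$-grading, possibly the
trivial one. Let $S$ be a multiplicatively closed set of at most $\aleph_m$
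nonzero homogeneous elements. Then $S^{-1}A/A$ is filtered by finitely
generated graded modules whose associated primes have height at most $m+1$.
\end{lem}
\begin{proof}
Let $N$ be a graded module whose associated primes have height at most $j$,
and let $W$ be the set of primes of height at least $j+2$. Define the
\emph{closure} of a graded submodule $N'$ to be the preimage in $N$ of
$\Gamma_W(N/N')$. It is graded, and the quotient of $N$ by it has associated
primes of height at most $j+1$. Taking closures commutes with direct unions.

We claim that the closure is finitely generated if $N'$ is. Since
$\Gamma_WN=0$, the module $\Gamma_W(N/N')$ embeds into $H^1_W(N')$.
Intersecting $N'$ with a filtration of $E(N')$ by residue fields, we see that
$N'$ is a finite iterated extension of nonzero ideals $\frb$ of rings
$A/\frr$ with $\height\frr\le j$. It remains to show that
$H^1_W(\frb)=\Gamma_W(k(\frr)/\frb)$ is finitely generated. By excellence, the
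normalization $D$ of $A/\frr$ is finite over $A$, and its height one primes
lie over primes of $A$ of height $\height\frr+1$. These are not in $W$. So an
element of $k(\frr)$ representing a class in $\Gamma_W(k(\frr)/\frb)$ lies in
every localization of $D$ at a height one prime, and hence in $D$. This proves
the claim.

Suppose that $N$ has homogeneous generators $x_\alpha$, $\alpha<\omega_i$. Let
$N_\alpha$ be the closure of $\sum_{\beta<\alpha}Ax_\beta$. This is a
filtration of $N$, and its factors have associated primes of height at most
$j+1$. By the claim, the factors are finitely generated if $i=0$, and are
generated by at most $\aleph_{i-1}$ elements if $i>0$.

Apply this to $N=S^{-1}A$ with $j=0$, $i=m$ and $x_0=1$. Normality gives
$N_1=A$, so we obtain a filtration of $S^{-1}A/A$. Refining its factors in the
same way $m$ more times gives the result.
\end{proof}

Fix a subset $\Phi$ and a maximal ideal $\frm$. A finitely generated module
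$N$ is \emph{approximable} if, for each $n$, there is a submodule
$N'\subseteq\frm^nN$ with $\Ass N/N'\subseteq\Phi$.

\begin{lem}\label{le:approx}
A finitely generated module $N$ is approximable in each of the following
cases.
\begin{enumerate}
\item $(A,\frm)$ is complete local, and each associated prime of $N$ is
contained in a member of $\Phi$.
\item $A$ is a polynomial ring over a field, $\frm$ is its homogeneous maximal
ideal, $N$ is graded, and each associated prime of $N$ is contained in a
homogeneous member of $\Phi$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose one such member of $\Phi$ for each associated prime, and let $F$ be the
resulting finite set. Let $N_i$ be the kernel of
$N\to\bigoplus_{\frr\in F}(N/\frr^iN)_\frr$. Then $\Ass N/N_i\subseteq F$.
Since $N\to\bigoplus_{\frr\in F}N_\frr$ is injective, Krull's intersection
theorem gives $\bigcap_iN_i=0$. It follows that $N_i\subseteq\frm^nN$ for
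large $i$. In case (1) this is Chevalley's lemma. In case (2), the $N_i$ are
graded and the homogeneous components of $N$ are finite dimensional. So for
large $i$, the module $N_i$ vanishes in the finitely many degrees where
$N/\frm^nN$ is nonzero.
\end{proof}

\begin{lem}\label{le:force}
Let $\Phi$ be coherent and contain a prime contained in $\frm$. Suppose that
$A$ is a submodule of some $L\in\Supp^{-1}\Phi$ such that $L/A$ is filtered by
approximable modules. Then $\frm\in\Phi$.
\end{lem}
\begin{proof}
Put $E=E(A/\frm)$. Let $I$ be the direct sum of copies of the modules
$E(A/\frr)$, $\frr\in\Phi$, with one copy for each map $E(A/\frr)\to E$. Let
$\pi\colon I\to E$ be the canonical map and $Z$ its kernel. If
$\Ass C\subseteq\Phi$, then any map $C\to E$ extends to $E(C)$, and therefore
factors through $\pi$.

Let $N$ be approximable. Any map $N\to E$ kills some $\frm^nN$, and so factors
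through $\pi$. As $I$ is injective, this gives $\Ext^1_A(N,Z)=0$. By Eklof's
lemma \cite{E}, the vanishing of $\Ext^1_A(-,Z)$ passes from the factors of a
filtration to the filtered module. Hence $\Ext^1_A(L/A,Z)=0$, and every
element of $Z$ is the image of $1$ under a map $L\to Z$.

Take $\frr\in\Phi$ with $\frr\subseteq\frm$, and lift the map
$A/\frr\to A/\frm\subseteq E$ along $\pi$. We obtain $e\in I\setminus Z$ with
$\frm e\subseteq Z$. If $\frm$ has $r$ generators, there is thus a map
$L^r\to I$ whose image contains $\frm e$ and is contained in $Z$. In its
cokernel, the class of $e$ has annihilator $\frm$. The cokernel lies in the
thick subcategory $\Supp^{-1}\Phi$, so $\frm\in\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:codim}]
Put $R=(A/\frq)_\frp$, let $\frQ$ be a minimal prime of $\widehat R$, and let
$B$ be the normalization of $\widehat R/\frQ$. This is a complete normal local
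domain, finite over $\widehat R/\frQ$, and $A/\frq\to B$ is injective. The
preimage $\Psi$ of $\Phi$ in $\Spec B$ is coherent by
Corollary~\ref{co:base}, and it does not contain the maximal ideal. By
assumption there is a multiplicatively closed set $S$ of at most $\aleph_m$
nonzero elements of $B$ with $\Supp S^{-1}B=\Spec S^{-1}B\subseteq\Psi$.

If every prime of $B$ of height at most $m+1$ were contained in a member of
$\Psi$, then the three lemmas, with $L=S^{-1}B$, would place the maximal ideal
in $\Psi$. So some prime $\frP$ of height at most $m+1$ satisfies
$V(\frP)\cap\Psi=\emptyset$. The image of $V(\frP)$ in
$\Spec\widehat R/\frQ$ is closed and irreducible, has the same codimension,
and has no point lying over $\Phi$.

For the last assertion, note that $\{\frq\}$ is the intersection of the sets
$V(\frq)\setminus V(\frr)$ with $\frr\supsetneq\frq$.
\end{proof}

In two situations, codimension one is also sufficient. The use of the
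Hartshorne--Lichtenbaum theorem below follows \cite{AMSTV}.

\begin{lem}\label{le:suff}
Let $(\frq,\frp)$ be an exit of codimension one and $R=(A/\frq)_\frp$.
\begin{enumerate}
\item If $\dim R\le2$, then the exit is good.
\item If $R$ is regular, then every exit $(\frq',\frp)$ with
$\frq\subseteq\frq'$ is good.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\dim R=1$, apply Lemma~\ref{le:affine} to the open set $\{0\}$. Let
$\dim R=2$. On each two-dimensional component of $\Spec\widehat R$, choose a
prime $\frP_i$ with $\dim\widehat R/\frP_i=1$ that does not lie over $\Phi$.
The primes $\frP_i\cap R$ are nonzero. So for $\fra=\bigcap_i\frP_i\cap R$, no
point of $V(\fra)$ lies over $\Phi$. The set $V(\fra\widehat R)$ meets each
two-dimensional component in positive dimension, so the
Hartshorne--Lichtenbaum theorem \cite[8.2.1]{BS} gives $H^2_\fra(R)=0$. Hence
$H^i_\fra$ vanishes on all $R$-modules for $i\ge2$, and
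$\Spec R\setminus V(\fra)$ is affine by Serre's criterion. Now apply
Lemma~\ref{le:affine}.

(2) As $\widehat R$ is factorial, some nonunit $f\in\widehat R$ belongs to no
prime lying over $\Phi$. Thus $f$ is invertible in
$\widehat R\otimes_Rk(\frr)$ for each prime $\frr$ of $R$ lying over $\Phi$. A
test module $M$ for $(\frq',\frp)$ is the kernel of the map
$k(\frq')\to E_R(k(\frq')/M)$, whose source and target are filtered by such
fields $k(\frr)$. By flatness, $f$ acts bijectively on $\widehat R\otimes_RM$.
Therefore $M/\frp M=k(\frp)\otimes_{\widehat R}(\widehat R\otimes_RM)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}(2) and (3)]
In (2), each ring $R=(A/\frq)_\frp$ has dimension at most two or is regular.
So Lemma~\ref{le:suff} and Theorem~\ref{th:main} give sufficiency. For a
countable spectrum, necessity is Theorem~\ref{th:codim}. Now suppose that
$\dim A\le2$ and that some exit has codimension two. Then the preimage of
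$\Phi$ in some two-dimensional component of $\Spec\widehat R$ consists of all
nonclosed points. This open set is not affine, so it is not coherent by part
(1). By Corollary~\ref{co:base}, neither is $\Phi$.

In (3), we have $0\in\Phi$, and the rings $\widehat{A_\frp}$ are factorial.
So the stated condition says that all exits $(0,\frp)$ have codimension one.
It is necessary by Theorem~\ref{th:codim}, and sufficient by
Lemma~\ref{le:suff}(2) and Theorem~\ref{th:main}.
\end{proof}

A familiar surface shows that the Zariski topology alone does not determine
the coherent subsets.

\begin{exm}
Let $A=\bbQ[x,y]_{(x,y)}$, and let $A'$ be the local ring at the singular
point of the surface with coordinate ring
$\{f\in\bbQ[x,y]\mid f(0,0)=f(1,0)\}$. Both are countable two-dimensional
local domains, so any bijection between their height one primes extends to a
homeomorphism of spectra. The complement of the curve $x=0$ is coherent in
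$\Spec A$. The complement of the image of this curve in $\Spec A'$ is not
coherent, since all nonclosed points of the formal branch at $(1,0)$ lie over
it.
\end{exm}

\section{Coherence and cardinality}\label{se:card}

Let $A$ be a polynomial ring in finitely many variables over a field $k$, with
the standard grading and homogeneous maximal ideal $\frm$. Let $L$ be the
localization of $A$ at all nonzero homogeneous elements, so that
$\Omega=\Spec L$. Fix $d\ge1$, a nonzero homogeneous ideal $\frc$, and linearly
independent linear forms $h_0,\dots,h_d$. Set
\[
\frh=(h_0,\dots,h_d),\qquad U=V(\frc)\setminus V(\frh),\qquad
\Phi=\Omega\cup U.
\]

\begin{thm}\label{th:graded}
Suppose that $U$ is affine and meets $V(\frp)$ for each homogeneous prime
$\frp$ of height at most $d$. Then $\Phi$ is coherent if and only if
$|k|\ge\aleph_d$.
\end{thm}

Small fields are handled by the previous section. For large fields we combine
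a counting argument with a partial fraction expansion in $d$ variables. The
counting argument is standard and is in the spirit of \cite{Ku}.

\begin{lem}\label{le:box}
Let $|k|\ge\aleph_d$, and let $n\colon k^d\to\bbN$ and $a\colon\bbN\to\bbN$ be
functions. There are $m\in\bbN$ and subsets $T_1,\dots,T_d\subseteq k$, each
with $a(m)$ elements, such that $n$ has constant value $m$ on
$T_1\times\dots\times T_d$.
\end{lem}
\begin{proof}
Fix subsets $W_j\subseteq k$ with $|W_j|=\aleph_j$. We find $T_j\subseteq W_j$
by induction on $d$, the case $d=0$ being trivial. For each $t\in W_d$, the
function $n(-,t)$ yields a tuple $(m,T_1,\dots,T_{d-1})$. There are at most
$\aleph_{d-1}$ possible tuples, so one of them occurs for infinitely many $t$.
Choose the elements of $T_d$ among these.
\end{proof}

For $t\in k$ and $s\in k^d$, put
\[
f_t=h_0+th_1+\dots+t^dh_d,\qquad g_s=(f_{s_1}\cdots f_{s_d})^{-1}\in L.
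\]

\begin{lem}\label{le:frac}
There is an integer $c\ge0$ with the following property. Let $b\ge1$, let
$T_1,\dots,T_d\subseteq k$ each have $b+c$ elements, and set
\[
J=\sum_{s\in T_1\times\dots\times T_d}Ag_s,\qquad
\bar J=\{g\in L\mid\frh^ng\subseteq J\text{ for some }n\}.
\]
Then $1\in\frh^b\bar J$.
\end{lem}
\begin{proof}
Let $P=k[h_0,\dots,h_d]$, with homogeneous maximal ideal $P_+$. Let $Q$ be the
Segre ring of $(\bbP^1)^d$. Its component of degree $n$ consists of the
polynomials in $u_1,v_1,\dots,u_d,v_d$ that are homogeneous of degree $n$ in
each pair $(u_j,v_j)$. Define $P\to Q$ by comparing coefficients of the
indeterminate $t$ in
\[
\sum_{i=0}^dt^ih_i=\prod_{j=1}^d(u_j+tv_j).
\]
The $h_i$ have no common zero on $(\bbP^1)^d$, so they form a homogeneous
system of parameters of $Q$. The ring $Q$ is a normal affine semigroup ring,
hence Cohen--Macaulay \cite{Ho}. So it is free over $P$, with a homogeneous
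basis $e_0=1,e_1,\dots,e_r$. Let $c$ be the largest degree of a basis element.
Let $\tau\colon Q\to P$ take the coefficient of $e_0$, and extend $\tau$
linearly to the fields of fractions.

The element $F=\prod_j\prod_{t\in T_j}(u_j+tv_j)$ of $Q$ has degree $b+c$.
Thus $F=\sum_\mu p_\mu e_\mu$ with $p_\mu\in P_+^b$, and
\[
1=\sum_\mu p_\mu\,\tau(e_\mu/F).
\]
It remains to show that $\tau(e_\mu/F)\in\bar J$.

For $s\in T_1\times\dots\times T_d$, put $F_s=F/\prod_j(u_j+s_jv_j)\in Q$. At
any point of $(\bbP^1)^d$ and for each $j$, at most one of the forms
$u_j+tv_j$ vanishes. So the $F_s$ have no common zero, and the ideal of $Q$
that they generate contains $P_+^n$ for some $n$. Also $F_s/F\in Qg_s$,
because $\prod_j(u_j+s_jv_j)$ divides $f_{s_1}\cdots f_{s_d}$ in $Q$. Hence
$P_+^ne_\mu/F\subseteq\sum_sQg_s$. Applying $\tau$ gives
$P_+^n\tau(e_\mu/F)\subseteq\sum_sPg_s\subseteq J$. As $h_0$ is a unit of $L$,
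the element $\tau(e_\mu/F)$ lies in $L$, and therefore in $\bar J$.
\end{proof}

\begin{prop}\label{pr:rigid}
Suppose that $U$ is affine and $|k|\ge\aleph_d$. Then every $A$-submodule
$M\subseteq L$ with $\Ass L/M\subseteq U$ satisfies $\frh M=M$.
\end{prop}
\begin{proof}
For an $A/\frc$-module $C$ and $i\ge2$, we have
$H^i_\frh(C)=H^{i-1}(U,\widetilde C)=0$. By taking extensions and direct
unions, the same vanishing holds whenever each element of $C$ is killed by a
power of $\frc$. This applies to $L/M$, which also satisfies
$H^0_\frh(L/M)=0$. Since $H^*_\frh(L)=0$, we get $H^i_\frh(M)=0$ for $i\neq2$.

Let $\xi\in H^2_\frh(M)$. It comes from $H^2_\frh(N)$ for some finitely
generated submodule $N\subseteq M$. For every $m$ we have
$H^2_\frh(N/\frc^mN)=0$, so $\xi$ is the image of some
$\xi_m\in H^2_\frh(\frc^mN)$. Choose $b(m)\ge1$ with $\frh^{b(m)}\xi_m=0$. For
each $s\in k^d$, choose $n(s)$ with $\frc^{n(s)}Ng_s\subseteq M$.

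Let $c$ be the integer from Lemma~\ref{le:frac}. By Lemma~\ref{le:box}, there
are $m$ and sets $T_1,\dots,T_d$, each with $b(m)+c$ elements, such that
$n(s)=m$ on their product. For the corresponding module $J$, we have
$\frc^mNJ\subseteq M$. Since $H^0_\frh(L/M)=0$, also
$\frc^mN\bar J\subseteq M$. By Lemma~\ref{le:frac}, we can write
$1=\sum p_\mu w_\mu$ with $p_\mu\in\frh^{b(m)}$ and $w_\mu\in\bar J$.
Multiplication by $w_\mu$ defines a map $\phi_\mu\colon\frc^mN\to M$, and
$\sum p_\mu\phi_\mu$ is the inclusion. Therefore
\[
\xi=\sum_\mu H^2_\frh(\phi_\mu)(p_\mu\xi_m)=0.
\]
So all local cohomology of $M$ with respect to $\frh$ vanishes. It follows
that $A/\frh\lotimes_AM\cong A/\frh\lotimes_A\mathbf R\Gamma_\frh M=0$, and in
particular $\frh M=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graded}]
Suppose that $|k|<\aleph_d$, so that $|A|\le\aleph_{d-1}$. By
Lemma~\ref{le:filt}, $L/A$ is filtered by finitely generated graded modules
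whose associated primes have height at most $d$. For such a prime $\frp$, the
set $V(\frp+\frc)$ meets $U$. Hence some minimal prime of $\frp+\frc$ lies in
$U$, and this prime is homogeneous. By Lemma~\ref{le:approx}(2), the factors
of the filtration are approximable. We have $0\in\Phi$ and
$\Supp L=\Omega\subseteq\Phi$, but $\frm\notin\Phi$. So
Lemma~\ref{le:force} shows that $\Phi$ is not coherent.

Suppose that $|k|\ge\aleph_d$. We show that each exit $(\frq,\frp)$ is good.
If $\frq\in U$, then $\Phi\cap V(\frq)=U\cap V(\frq)$. The preimage of $U$ in
$\Spec(A/\frq)_\frp$ is open and affine, so Lemma~\ref{le:affine} applies.

If $\frq\in\Omega$, then $A\to k(\frq)$ extends to $L$. Let $M'\subseteq L$ be
the preimage of a test module $M$. As $L/M'$ embeds into $k(\frq)/M$, its
associated primes lie in $\Phi$ and are contained in $\frp$. None of them lies
in $\Omega$, because $A\subseteq M'$. So they lie in $U$. If
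$\frc\not\subseteq\frp$, this forces $M'=L$, and $\frp L=L$ because
$\frp\notin\Omega$. If $\frc\subseteq\frp$, then $\frh\subseteq\frp$ because
$\frp\notin U$, and $\frh M'=M'$ by Proposition~\ref{pr:rigid}. In both cases
$1\in\frp M'$, and hence $1\in\frp M$.
\end{proof}

To satisfy the assumptions of Theorem~\ref{th:graded}, we use Jouanolou's
affine bundle over projective space \cite{J}.

\begin{proof}[Proof of Theorem~\ref{th:card}]
Let $Y=\bbP^d\times\bbP^d$, with coordinates $x_0,\dots,x_d$ and
$y_0,\dots,y_d$. Embed $Y$ into $\bbP^{n-1}$ by the $n$ monomials $x_ix_jy_l$,
which form a basis of the sections of $\O(2,1)$. Let $\frc$ be the homogeneous
ideal of $Y$. Put $\sigma=\sum_jx_jy_j$, and let $h_i$ be the linear form on
$\bbP^{n-1}$ that restricts to $x_i\sigma$. These data are defined over
$\bbZ$, and $h_0,\dots,h_d$ are linearly independent over any field.

The open set $Y^\circ=\{\sigma\neq0\}\subseteq Y$ is affine, since $\O(1,1)$
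is ample. The set $U$ is its preimage under the affine morphism
$\Spec A\setminus\{\frm\}\to\bbP^{n-1}$, so $U$ is affine.

The first projection $Y^\circ\to\bbP^d$ is a locally trivial bundle of affine
spaces. By homotopy invariance \cite[\S7, Proposition~4.1]{Q}, it induces an
isomorphism
\[
K_0(Y^\circ)\cong K_0(\bbP^d)=\bbZ[z]/(1-z)^{d+1},
\]
where $z$ is the class of $\O(-1,0)$. Since $\sigma$ trivializes $\O(1,1)$ on
$Y^\circ$, the restriction of $\O_{\bbP^{n-1}}(-1)$ has class $z$ as well.

Let $\frp$ be a homogeneous prime of height $e$ with
$V(\frp)\cap U=\emptyset$. The minimal graded free resolution of $A/\frp$,
with graded Betti numbers $\beta_{ij}$, restricts to an exact complex of
vector bundles on $Y^\circ$. So $H(z)=\sum_{i,j}(-1)^i\beta_{ij}z^j$ is
divisible by $(1-z)^{d+1}$. But $H(z)/(1-z)^n$ is the Hilbert series of
$A/\frp$, so $H$ vanishes to order exactly $e$ at $z=1$. Hence $e>d$, and
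Theorem~\ref{th:graded} applies.

For $d=2$ we have $n=18$, and the inequality $|\bbC|\ge\aleph_2$ is the
negation of the continuum hypothesis.
\end{proof}

For $d=1$, three variables are enough.

\begin{exm}\label{ex:cusp}
Let $k$ have characteristic zero, and take
\[
A=k[x,y,z],\qquad \frc=(y^2z-x^3),\qquad \frh=(x-y,\,z-y).
\]
Then $U$ is the punctured cone over a cuspidal cubic with the point $[1:1:1]$
removed, so $U$ is affine. Suppose that a form $g$ of degree $n\ge1$ has no
zero on $U$. Parametrizing the cubic gives
\[
g(tr^2,r^3,t^3)=\lambda(t-r)^{3n}\qquad\text{with }\lambda\neq0.
\]
This is impossible, since the monomial $t^{3n-1}r$ occurs only on the right.
By Theorem~\ref{th:graded}, the set $\Phi=\Omega\cup U$ is coherent if and
only if $k$ is uncountable.

The exit $(0,\frm)$ never has codimension one. Indeed, a height one prime of
$k[\![x,y,z]\!]$ that does not lie over $\Omega$ contains an irreducible form
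$g$. It is generated by $g$, because the associated graded ring of
$k[\![x,y,z]\!]/(g)$ is the domain $A/(g)$. Since $g$ belongs to a homogeneous
prime in $U$, some point of this formal hypersurface lies over $U$. For
$k=\bbC$, the countability assumptions in parts (2) and (3) of
Theorem~\ref{th:geom} therefore cannot be removed.
\end{exm}

\end{document}
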